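\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\MM{\mathbb{M}}
\def\TT{\mathbb{T}}
\def\SS{\mathbb{S}}
\def\NP{\mathrm{NP}}
\def\GNP{\mathrm{GNP}}
\def\HP{\mathrm{HP}}
\def\sgn{\mathrm{sgn}}
\def\aa{\underline a}
\newcommand{\bb}{\underline b}
\newcommand{\xx}{\underline x}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Low slopes of toric exponential sums]
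{A short proof of Ren's theorem on low slopes of toric exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be an integral polytope with $0\in\Delta$. Ren recently
showed that the generic Newton polygon of the toric exponential sums
attached to $\Delta$ stays within $O_\Delta(p^{-1})$ of the Hodge polygon
along all sides of slope less than one, and that a Laurent polynomial over
$\FF_{p^2}$ satisfies the same bound. We give a short proof of the full
statement. A linear relation between the columns of an integer matrix
produces one unit coefficient in each relevant Dwork minor. The
Noetherian property of a module independent of $p$ then produces a unit
coefficient of nearly minimal degree. The argument needs no auxiliary
prime, no Cartier operator and no subdivision of a fan.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

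\section{Introduction}

Fix an integral convex polytope $\Delta\subset\RR^n$ of dimension $n$
with $0\in\Delta$. A Laurent polynomial $f$ has Newton polytope $\Delta$
if its exponents together with $0$ have convex hull $\Delta$. Let $q$ be
a power of a prime $p$, and let
$\chi\colon\FF_p\longrightarrow\overline{\QQ}_p^\times$ be a nontrivial
character. To such an $f$ over $\FF_q$ one attaches
\begin{gather*}
 S_k^*(f):=\sum_{\xx\in(\FF_{q^k}^\times)^n}
 \chi\bigl(\Tr_{\FF_{q^k}/\FF_p}f(\xx)\bigr),\qquad
 L_f^*(s):=\exp\Bigl(\sum_{k\ge1}S_k^*(f)\frac{s^k}{k}\Bigr)\\
 \text{and}\quad
 \mathcal L_f(s):=L_f^*(s)^{(-1)^{n-1}}.
\end{gather*}
We write $\NP(f)$ for the Newton polygon of $\mathcal L_f$ with respect
to the valuation $v_q$ with $v_q(q)=1$.

Let $\MM(\Delta)$ be the set of lattice points in the cone
$\RR_{\ge0}\Delta$. The weight of $P\in\MM(\Delta)$ is
\[
 w(P):=\min\{t\ge0:P\in t\Delta\},
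\]
and $D$ denotes the least common denominator of the weights. The Hodge
slopes $\beta_1\le\cdots\le\beta_{V_\Delta}$, where
$V_\Delta:=n!\Vol(\Delta)$, are determined by
\[
 \sum_{i=1}^{V_\Delta}z^{\beta_i}=(1-z)^n\sum_{P\in\MM(\Delta)}z^{w(P)}.
\]
They are the slopes of a convex polygon $\HP_L(\Delta)$ issuing from
$(0,0)$. If
\[
 m_\Delta:=\#\{P\in\MM(\Delta):w(P)<1\},
\]
then $\beta_1,\ldots,\beta_{m_\Delta}$ are the weights of the points
counted by $m_\Delta$.

Suppose that $f$ is nondegenerate (Definition~\ref{def:nondegenerate}).
Adolphson and Sperber \cite{AS89} proved that $\mathcal L_f$ is a
polynomial of degree $V_\Delta$ and that $\NP(f)\ge\HP_L(\Delta)$.
By Grothendieck's specialization theorem, there is a lowest polygon
$\GNP_{L,p}(\Delta)$ among those of all such $f$ over $\overline{\FF}_p$
\cite[Section~1]{Wan04}. Thus
\begin{equation}\label{eq:sandwich}
 \HP_L(\Delta)\le\GNP_{L,p}(\Delta)\le\NP(f).
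\end{equation}
The slopes of $\GNP_{L,p}(\Delta)$ are written
$\alpha_{p,1}\le\cdots\le\alpha_{p,V_\Delta}$. The purpose of this paper
is to give a simpler proof of the following result.

\begin{theorem}[{Ren \cite[Theorem~1.1]{Ren26}}]\label{thm:main}
One can choose $C_\Delta\ge0$ and $p_0(\Delta)$ so that every prime
$p>p_0(\Delta)$ has the following property. Some nondegenerate Laurent
polynomial $f_p$ over $\FF_{p^2}$ with Newton polytope $\Delta$ satisfies
\begin{equation}\label{eq:height}
 \HP_L(\Delta)(x)\le\GNP_{L,p}(\Delta)(x)\le\NP(f_p)(x)
 \le\HP_L(\Delta)(x)+\frac{C_\Delta}{p-1}
\end{equation}
for $0\le x\le m_\Delta$. As a consequence,
\begin{equation}\label{eq:slope}
 |\alpha_{p,i}-\beta_i|\le\frac{C_\Delta}{p-1}
 \qquad(1\le i\le m_\Delta).
\end{equation}
\end{theorem}

Wan showed that the generic polygon and the Hodge polygon coincide for
large primes in a suitable residue class \cite{Wan93,Wan04}. He also
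conjectured that the first tends to the second as $p\to\infty$, provided
that $\Delta\cap\ZZ^n$ generates all but finitely many elements of the
semigroup $\MM(\Delta)$ \cite[Conjecture~1.11]{Wan04}. In one variable,
the first slope was treated by Scholten and Zhu \cite{SZ02} and the whole
polygon by Zhu \cite{Zhu03,Zhu04}. For several variables, see the work of
Blache \cite{Blache11} on special polytopes and that of Zhu \cite{Zhu12}
under Wan's hypothesis. Theorem~\ref{thm:main} makes no assumption on the
semigroup, and in this generality the remaining slopes need not converge
\cite[Proposition~5.2]{Ren26}.

As far as we know, the only earlier proof of Theorem~\ref{thm:main} is
the one in \cite{Ren26}. It reduces the theorem to finding, in certain
principal minors of Dwork's matrix, a monomial with unit coefficient
whose degree exceeds the trivial lower bound by $O_\Delta(1)$. To find
one, Ren takes a projective simplicial refinement of a fan and constructs
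a strictly convex function on it. A matrix of power series and an
auxiliary prime $\ell$ are attached to each residue class of $p$. One
coefficient of the determinant is evaluated modulo $\ell$, by a
decomposition into rays and the Cartier operator, and is then compared
with the Dwork minor modulo $p$.

We keep the reduction and replace the construction by two short steps,
both carried out at $p$ itself. The coefficients in question are explicit
sums $c_p(\mu)$ over integer matrices, where $\mu$ lists the exponents of
the variables of weight less than one. First,
$c_p(p-1,\ldots,p-1)\equiv1\pmod p$, because a relation between columns
kills every term but one (Lemma~\ref{lem:top}). The corresponding monomial
has far too large a degree. However, $c_p(\mu)$ is, modulo $p$, the value
of a linear form on an element $\omega_\mu$ of a Noetherian module, and
only the linear form depends on $p$. Finitely many $\omega_\mu$ generate
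all the others, so $c_p(\mu)$ is also a unit for some $\mu$ in a fixed
finite set (Proposition~\ref{prop:bounded}). The only convex geometry
required is the choice of a lexicographically least point of a polytope.

Several ingredients are borrowed. From \cite{Ren26} we take the use of
Cauchy--Binet over $\FF_{p^2}$, the shape of the monomials, the device of
adding up one inequality for each row, and the final choice of $f_p$ by a
degree count. All of these are proved again below. For the matrices to
which we apply it, Lemma~\ref{lem:top} is equivalent to
\cite[Proposition~3.3]{Ren26}, so what is new there is the proof. The
monomial with all exponents equal to $p-1$ was used earlier by Adolphson
and Sperber \cite{AS16} to show that Hasse--Witt matrices are generically
invertible. The relations in our module reflect the fact, which goes back
to Igusa, that Hasse invariants satisfy hypergeometric equations
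independent of $p$; see \cite{AS14}. Choosing coordinates by a term order
is a standard way to describe regular triangulations
\cite[Chapter~8]{Stu96}. Apart from textbook algebra, the proof relies
only on the results recalled before Theorem~\ref{thm:main}, on Dwork's
trace formula and on Bertini's theorem.

\section{Preliminaries and the reduction to principal minors}
\label{sec:dwork}

\subsection{Dwork's trace formula}

\begin{definition}\label{def:nondegenerate}
Let $f$ have Newton polytope $\Delta$, and let $f_\delta$ be the sum of
the terms of $f$ with exponent in a face $\delta$. We call $f$
nondegenerate if, whenever $0\notin\delta$, the Laurent polynomials
$x_i\,\partial f_\delta/\partial x_i$ for $1\le i\le n$ have no common
zero on the torus over an algebraic closure of the coefficient field.
\end{definition}

\begin{notation}
Let $A:=(\Delta\cap\ZZ^n)\setminus\{0\}$, and let $V\subset A$ be the set
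of nonzero vertices of $\Delta$. The sum of the coordinates of a vector
$\xi$ is written $|\xi|$. For a finite set $I\subset\MM(\Delta)$, put
$w(I):=\sum_{P\in I}w(P)$. A \emph{low weight} is an element $t<1$ of
$w(\MM(\Delta))$. For each of the finitely many low weights, put
\[
 \TT_t:=\{P\in\MM(\Delta):w(P)\le t\},\quad m_t:=\#\TT_t
 \quad\text{and}\quad H_t:=w(\TT_t).
\]
Over $[0,m_\Delta]$, the vertices of $\HP_L(\Delta)$ are $(0,0)$ and the
points $(m_t,H_t)$.
\end{notation}

The Artin--Hasse series $E_p(z):=\exp(\sum_{i\ge0}z^{p^i}/p^i)$ lies in
$\ZZ_p[[z]]$ and agrees with $\exp(z)$ in degrees less than $p$. For
variables $\aa=(a_R)_{R\in A}$, define $e_Y$ and $J_t$ in $\ZZ_p[[\aa]]$
by
\[
 \prod_{R\in A}E_p(a_R\xx^R)=\sum_{Y\in\ZZ^n}e_Y(\aa)\,\xx^Y
 \quad\text{and}\quad
 J_t:=\det(e_{pP-Q})_{P,Q\in\TT_t}.
\]
Let $P,Q\in\MM(\Delta)$. If $\aa^u$ occurs in $e_{pP-Q}$, then
$pP=Q+\sum_Ru_RR$. Since $w$ is homogeneous, subadditive and at most one
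on $A$, this gives
\begin{equation}\label{eq:degree-bound}
 |u|\ge p\,w(P)-w(Q).
\end{equation}
In particular, all monomials of $J_t$ have degree at least $(p-1)H_t$.

From now on $q:=p^2$. Let $f=\sum_{R\in A}b_R\xx^R$ with
$\bb\in\FF_q^A$, and let $\widehat{\bb}$ be the Teichm\"uller lift of
$\bb$. Let $\pi$ be the uniformizer of $\QQ_p(\chi(1))$ with
$E_p(\pi)=\chi(1)$, so that $v_\pi=2(p-1)v_q$. Let $\sigma$ be the
Frobenius automorphism of $\QQ_q(\pi)$ fixing $\pi$, and put
\[
 N:=\bigl(e_{pP-Q}(\pi\widehat{\bb})\bigr)_{P,Q\in\MM(\Delta)}.
\]
Dwork's trace formula \cite[Sections~1.2 and~4]{LW09} states that
\begin{equation}\label{eq:trace}
 \mathcal L_f(s)=\prod_{i=0}^nC_f^*(q^is)^{(-1)^i\binom ni},
 \quad\text{where}\quad C_f^*(s)=\det(1-sN^\sigma N).
\end{equation}
By \eqref{eq:degree-bound}, conjugation by the diagonal matrix
$(\pi^{w(P)})$ makes row $P$ of both $N$ and $N^\sigma$ divisible by
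$\pi^{(p-1)w(P)}$. Hence the Fredholm determinant is defined, has integral
coefficients, and has the convergent Cauchy--Binet expansion
\begin{equation}\label{eq:cauchy-binet}
 C_f^*(s)=\sum_{\#I=\#I'}(-s)^{\#I}\det N^\sigma_{I,I'}\det N_{I',I},
\end{equation}
where $I$ and $I'$ are finite subsets of $\MM(\Delta)$.

\begin{proposition}\label{prop:reduction}
Let $t$ be a low weight. Suppose that the reduction of $J_t$ modulo $p$
is nonzero. Let $\mathcal H_t\in\FF_p[\aa]$ be its homogeneous part of
lowest degree, and let $\nu_t$ be that degree. If
\[
 \frac{\nu_t}{p-1}<H_t+\frac1{2D}
 \quad\text{and}\quad\mathcal H_t(\bb)\ne0,
\]
then the coefficient of $s^{m_t}$ in $\mathcal L_f(s)$ has valuation
$v_q$ equal to $\nu_t/(p-1)$.
\end{proposition}

\begin{proof}
Consider $\det N_{\TT_t,\TT_t}=J_t(\pi\widehat{\bb})$. The terms of $J_t$
of degree less than $\nu_t$ have coefficients divisible by $p$, so their
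values satisfy $v_\pi\ge(p-1)(H_t+1)>\nu_t$. The terms of degree $\nu_t$
add up to $\pi^{\nu_t}$ times a unit. Hence
$v_\pi(\det N_{\TT_t,\TT_t})=\nu_t$.

By \eqref{eq:trace}, we have
$\mathcal L_f(s)=C_f^*(s)\sum_{j\ge0}\gamma_j(qs)^j$ with integral
$\gamma_j$ and $\gamma_0=1$. By \eqref{eq:cauchy-binet}, the coefficient
of $s^{m_t}$ is therefore the sum of the terms
\[
 \pm\gamma_jq^j\det N^\sigma_{I,I'}\det N_{I',I}
 \qquad(j\ge0,\ \#I=\#I'=m_t-j).
\]
The term with $I=I'=\TT_t$ has $v_q=\nu_t/(p-1)$. By
\eqref{eq:degree-bound}, every term satisfies
\[
 v_q\ge\tfrac12\bigl(w(I)+j\bigr)+\tfrac12\bigl(w(I')+j\bigr).
\]
The sum $w(I)+j$ arises from $H_t$ when the weight of each point of
$\TT_t\setminus I$ is replaced either by $1$ or by the weight of a point
outside $\TT_t$. Each replacement adds at least $1/D$. Hence all other
terms have $v_q\ge H_t+1/(2D)>\nu_t/(p-1)$.
\end{proof}

\subsection{Lexicographic coordinates}
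\label{sec:coordinates}

Order $\RR^V$ by comparing the sums $|\xi|$ first and breaking ties
lexicographically. This total order $\preceq$ is preserved by
translations and by positive scalars. For $P\in\MM(\Delta)$, put
\begin{equation}\label{eq:lambda}
 \lambda(P):=\min\Bigl\{\xi\in\RR_{\ge0}^V:\sum_{v\in V}\xi_vv=P\Bigr\}.
\end{equation}
Since $\Delta=\conv(V\cup\{0\})$, the least value of $|\xi|$ on this set
is $w(P)$. The points where it is attained form a rational polytope, whose
lexicographically least point is a vertex. Hence $\lambda(P)$ exists, has
rational coordinates and satisfies $|\lambda(P)|=w(P)$.

\section{A finitely generated module}
\label{sec:module}

This section concerns a single rational matrix. Let $\SS$ be a finite
set, let $d\ge1$ be an integer, and let $\Lambda$ be an $\SS\times V$
matrix with entries in $d^{-1}\ZZ\cap[0,1)$ whose rows are nonzero and
pairwise distinct. We allow $\SS=\varnothing$, with the usual conventions
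for empty products and determinants.

\subsection{A sum over integer matrices}

For $z\in\QQ$, we set $1/z!:=0$ unless $z\in\ZZ_{\ge0}$. With this
convention,
\begin{equation}\label{eq:factorial}
 \frac1{(z-1)!}=z\cdot\frac1{z!}\qquad\text{for every }z\in\QQ.
\end{equation}
For a vector or a matrix $X$, let $1/X!$ be the product of $1/z!$ over
its entries $z$.

For $\mu\in\ZZ_{\ge0}^\SS$, let $\mathcal U(\mu)$ be the finite set of
$\SS\times\SS$ matrices of nonnegative integers in which column $R$ has
sum $\mu_R+1$ for every $R$. We identify a permutation $\tau$ of $\SS$
with the matrix having ones in the positions $(P,\tau(P))$ and zeros
elsewhere. For $U\in\mathcal U(\mu)$, put
\begin{equation}\label{eq:g}
 g(U):=\sum_\tau\sgn(\tau)\frac{\mu!}{(U-\tau)!}=\frac{\mu!\det U}{U!}.
\end{equation}
The two expressions agree by \eqref{eq:factorial}. Each nonzero quotient
$\mu!/(U-\tau)!$ is a product of multinomial coefficients, one for each
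column, so $g(U)$ is an integer. For a prime $p>d$, define
\begin{equation}\label{eq:c}
 c_p(\mu):=\sum_{U\in\mathcal U(\mu)}\frac{g(U)}{(p\Lambda-U\Lambda)!}.
\end{equation}
This number lies in $\ZZ_{(p)}$, because the entries of
$p\Lambda-U\Lambda$ are less than $p$.

\begin{lemma}\label{lem:top}
For every prime $p>d$, we have $c_p(p-1,\ldots,p-1)\equiv1\pmod p$.
\end{lemma}

\begin{proof}
Let $U$ give a nonzero term of the sum. All columns of $U$ have sum $p$,
so all columns of $p\Lambda-U\Lambda$ have sum zero. The entries of the
latter matrix are nonnegative. Hence
\begin{equation}\label{eq:eigen}
 U\Lambda=p\Lambda.
\end{equation}
Call a column of $U$ \emph{pure} if one of its entries equals $p$, in
which case the others vanish. Let $U'$ be the integer matrix obtained by
dividing the pure columns by $p$. The exponent of $p$ in $U!$ is the
number of pure columns, so $g(U)$ is a $p$-adic unit times $\det U'$.

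Suppose that column $R$ is not pure, and choose $v$ with
$\Lambda_{R,v}\ne0$. This entry is a $p$-adic unit, since $p>d$. Column
$v$ of \eqref{eq:eigen} is a linear relation modulo $p$ between the
columns of $U$, in which column $R$ has coefficient $\Lambda_{R,v}$. The
pure columns are zero modulo $p$ and drop out. What remains is a
nontrivial relation between columns of $U'$, and hence $p\mid g(U)$.

If all columns are pure, then $U'$ is a permutation matrix, since
$\det U\ne0$. As $U'\Lambda=\Lambda$ and the rows of $\Lambda$ are
distinct, $U'$ is the identity. The term given by $p$ times the identity
matrix equals $1$.
\end{proof}

\subsection{A unit of bounded degree}

\begin{proposition}\label{prop:bounded}
There is a constant $B\ge0$, depending only on $\Lambda$ and $d$, such
that for every prime $p>d$ some $\mu\in\ZZ_{\ge0}^\SS$ satisfies
\[
 |\mu|\le B\quad\text{and}\quad c_p(\mu)\not\equiv0\pmod p.
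\]
\end{proposition}

\begin{proof}
Let $M$ be the $\ZZ[1/d]$-module with one generator $[X]$ for each
$\SS\times V$ matrix $X$ with entries in $d^{-1}\ZZ_{\ge0}$, subject to
the relations
\begin{equation}\label{eq:relations}
 [X+\mathbf e_{P,v}]=-X_{P,v}\,[X]\qquad(P\in\SS,\ v\in V).
\end{equation}
Here $\mathbf e_{P,v}$ is the matrix unit in position $(P,v)$. The
finitely many $[X]$ with all entries less than one generate $M$, so $M$
is Noetherian. Put
\[
 \omega_\mu:=\sum_{U\in\mathcal U(\mu)}g(U)\,[U\Lambda]\in M
 \qquad(\mu\in\ZZ_{\ge0}^\SS).
\]
The submodule generated by all $\omega_\mu$ is generated by those with
$|\mu|\le B$, for some $B$. No prime has been chosen so far.

Now let $p>d$ be a prime. Each number $1/(p\Lambda-X)!$ lies in
$\ZZ_{(p)}$, and \eqref{eq:factorial} gives
\[
 \frac1{(p\Lambda-X-\mathbf e_{P,v})!}
 =\frac{p\Lambda_{P,v}-X_{P,v}}{(p\Lambda-X)!}
 \equiv\frac{-X_{P,v}}{(p\Lambda-X)!}\pmod p.
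\]
Thus $[X]\mapsto1/(p\Lambda-X)!\bmod p$ respects \eqref{eq:relations} and
defines a $\ZZ[1/d]$-linear map $\phi_p\colon M\longrightarrow\FF_p$. It
sends $\omega_\mu$ to $c_p(\mu)\bmod p$. By Lemma~\ref{lem:top}, it is
nonzero on the submodule generated by the $\omega_\mu$. It is therefore
nonzero on some $\omega_\mu$ with $|\mu|\le B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{A monomial of a principal minor}

\begin{proposition}\label{prop:monomial}
For each low weight $t$ there is a constant $B_t\ge0$ such that, for all
sufficiently large primes $p$, the reduction of $J_t$ modulo $p$ contains
a monomial of degree at most $(p-1)H_t+B_t$.
\end{proposition}

\begin{proof}
Put $\SS:=\TT_t\setminus\{0\}$. This subset of $A$ is disjoint from $V$,
because nonzero vertices have weight one. Let $\Lambda$ be the matrix
with rows $\lambda(P)$ for $P\in\SS$, and let $d$ be a common denominator
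of its entries. The row $\lambda(P)$ determines $P$ and has sum
$w(P)\in(0,1)$, so Section~\ref{sec:module} applies. Let $B_t$ be the
constant of Proposition~\ref{prop:bounded}. For $p>\max(d,B_t)$, choose
$\mu$ with $|\mu|\le B_t$ and $c_p(\mu)\not\equiv0\pmod p$, and put
\[
 \kappa:=\sum_{R\in\SS}(p-1-\mu_R)\lambda(R)\in\QQ^V.
\]
For every $U\in\mathcal U(\mu)$, the rows of $p\Lambda-U\Lambda$ add up
to $\kappa$. Some term of \eqref{eq:c} is nonzero, so
$\kappa\in\ZZ_{\ge0}^V$. The monomial
$\prod_{R\in\SS}a_R^{\mu_R}\prod_{v\in V}a_v^{\kappa_v}$ has degree
\begin{equation}\label{eq:monomial-degree}
 |\mu|+|\kappa|=(p-1)H_t+\sum_{R\in\SS}\mu_R\bigl(1-w(R)\bigr)
 \le(p-1)H_t+B_t.
\end{equation}
We show that its coefficient in $J_t$ is the $p$-adic unit
$c_p(\mu)/\mu!$.

The contributions to this coefficient are indexed by a permutation $\tau$
of $\TT_t$ and vectors $u_P\in\ZZ_{\ge0}^\SS$ and $k_P\in\ZZ_{\ge0}^V$,
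for $P\in\TT_t$, such that
\begin{equation}\label{eq:rows}
 pP=\tau(P)+\sum_{R\in\SS}u_{P,R}R+\sum_{v\in V}k_{P,v}v,\quad
 \sum_Pu_P=\mu\quad\text{and}\quad\sum_Pk_P=\kappa.
\end{equation}
By the first equation and the minimality in \eqref{eq:lambda},
\begin{equation}\label{eq:row-inequality}
 p\lambda(P)\preceq\lambda(\tau(P))+\sum_{R\in\SS}u_{P,R}\lambda(R)+k_P
 \qquad(P\in\TT_t).
\end{equation}
When summed over $P$, both sides become $p\sum_{R\in\SS}\lambda(R)$. So
none of these inequalities is strict. For $P=0$ this forces $\tau(0)=0$,
$u_0=0$ and $k_0=0$. Collect the remaining vectors as the rows of
matrices $u$ and $k$, and regard $\tau$ as a permutation of $\SS$. Then
\[
 U:=u+\tau\in\mathcal U(\mu)\quad\text{and}\quad k=p\Lambda-U\Lambda.
\]
Conversely, take $U\in\mathcal U(\mu)$ and a permutation $\tau$ of $\SS$
for which $u:=U-\tau$ and $k:=p\Lambda-U\Lambda$ have nonnegative integer
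entries. Their rows add up to $\mu$ and $\kappa$, and
\eqref{eq:row-inequality} is an equality. Applying
$\xi\mapsto\sum_v\xi_vv$ to this equality gives \eqref{eq:rows}.

All entries of $u$ and $k$ are less than $p$, so the contribution of
$(\tau,u,k)$ is $\sgn(\tau)/(u!\,k!)$. By \eqref{eq:g} and \eqref{eq:c},
the coefficient equals
\[
 \sum_{U\in\mathcal U(\mu)}\sum_\tau
 \frac{\sgn(\tau)}{(U-\tau)!\,(p\Lambda-U\Lambda)!}
 =\frac{c_p(\mu)}{\mu!}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first recall why nondegeneracy is generic, uniformly in $p$. Put
$F:=\sum_{R\in A}a_R\xx^R$, and let $\delta$ be a face with
$0\notin\delta$. Some rational linear form equals one on $\delta$, so
$F_\delta$ is a linear combination of the
$x_i\,\partial F_\delta/\partial x_i$. A common zero of these derivatives
on the torus over $\overline{\QQ(\aa)}$ would thus be a singular point of
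$F_\delta=0$, which Bertini's theorem excludes. By the Nullstellensatz,
after clearing denominators, the ideal that they generate in
$\ZZ[\aa][\xx^{\pm1}]$ contains a nonzero $\mathcal R_\delta\in\ZZ[\aa]$.
Put
\[
 \mathcal R:=\prod_{v\in V}a_v\prod_{\delta\not\ni0}\mathcal R_\delta.
\]
Over any field, $\mathcal R(\bb)\ne0$ implies that $\sum_Rb_R\xx^R$ has
Newton polytope $\Delta$ and is nondegenerate.

Let $C_\Delta$ be the largest of the constants $B_t$. Take $p$ so large
that Proposition~\ref{prop:monomial} applies to every low weight $t$,
that $p-1>2DC_\Delta$, and that $\mathcal R$ is nonzero modulo $p$. Then
the forms $\mathcal H_t$ of Proposition~\ref{prop:reduction} are defined,
and their degrees satisfy
\[
 \frac{\nu_t}{p-1}\le H_t+\frac{C_\Delta}{p-1}<H_t+\frac1{2D}.
\]
The nonzero polynomial $\mathcal R\prod_t\mathcal H_t\in\FF_p[\aa]$ has
degree $O_\Delta(p)$. Once $p^2$ exceeds this degree, the polynomial takes
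a nonzero value at some $\bb\in\FF_{p^2}^A$. All of these conditions on
$p$ hold beyond some bound $p_0(\Delta)$.

The Laurent polynomial $f_p:=\sum_Rb_R\xx^R$ is nondegenerate with Newton
polytope $\Delta$, and Proposition~\ref{prop:reduction} gives
\[
 \NP(f_p)(m_t)\le H_t+\frac{C_\Delta}{p-1}
 \qquad\text{for every low weight }t.
\]
Hence the last inequality of \eqref{eq:height} holds at every vertex of
$\HP_L(\Delta)$ over $[0,m_\Delta]$, the case $x=0$ being trivial. Between
consecutive vertices, $\HP_L(\Delta)$ is affine and $\NP(f_p)$ is convex,
so the inequality holds on the whole interval. The other two inequalities
are \eqref{eq:sandwich}. Finally, $\alpha_{p,i}-\beta_i$ is the
difference of the values of $\GNP_{L,p}(\Delta)-\HP_L(\Delta)$ at $i$ and
$i-1$. For $1\le i\le m_\Delta$, both values lie in
$[0,C_\Delta/(p-1)]$, which gives \eqref{eq:slope}.
\end{proof}

\begin{remark}
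The Noetherian argument gives no formula for $B$, but the same module
yields an explicit constant of the kind found in \cite[(4.1)]{Ren26}. Let
$p>\ell>d$ be primes with $p\equiv\ell\pmod d$. Then $p\Lambda$ and
$\ell\Lambda$ have the same matrix $\Theta$ of fractional parts. Among
the generators $[X]$ with entries less than one, each of $\phi_p$ and
$\phi_\ell$ is nonzero exactly on $[\Theta]$. Fix an expression of
$\omega_{(\ell-1,\ldots,\ell-1)}$ in these generators. The coefficient of
$[\Theta]$ is nonzero, by Lemma~\ref{lem:top} for $\ell$. Hence
$\mu=(\ell-1,\ldots,\ell-1)$ may be used for all but finitely many such
$p$. Take one $d$ for all low weights, and one prime $\ell_r>d$ in each
class $r\in(\ZZ/d\ZZ)^\times$. By \eqref{eq:monomial-degree},
Theorem~\ref{thm:main} holds with
\[
 C_\Delta=\max_r(\ell_r-1)\sum_{0<w(P)<1}\bigl(1-w(P)\bigr).
\]
\end{remark}

\section{An example}

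The following small case shows how a finite set of generators takes over
the role of the residue classes of $p$.

\begin{example}
Let $\Delta:=\conv\{0,(2,1),(1,2)\}$. The only nonzero lattice point of
weight less than one is $(1,1)$, of weight $2/3$. For $t=2/3$, we have
$\Lambda=(1/3,1/3)$ and $d=3$. The set $\mathcal U(\mu)$ consists of the
$1\times1$ matrix $(\mu+1)$, for which $g=1$. Thus
$\omega_\mu=[(\mu+1)\Lambda]$, and \eqref{eq:relations} gives
\[
 \omega_2=0\quad\text{and}\quad
 \omega_{\mu+3}=\Bigl(\frac{\mu+1}3\Bigr)^2\omega_\mu.
\]
So $\omega_0$ and $\omega_1$ generate all $\omega_\mu$, and we may take
$B=1$. Let $p>3$. If $p\equiv1\pmod3$, then $\phi_p(\omega_0)\ne0$, and
the resulting monomial of $J_t$ has degree $2(p-1)/3$. If
$p\equiv2\pmod3$, then $\phi_p(\omega_1)\ne0$, and the monomial has
degree $2(p-1)/3+1/3$. In both cases this is the least integer allowed by
\eqref{eq:degree-bound}.
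\end{example}

\end{document}
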